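# Wasserstein balls, ranks and depth determine the law of a random measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Borel probability measures on the quadratic Wasserstein space over a compact subset of $\mathbb R^d$ with nonempty interior are determined by their values on balls. Over all of $\mathbb R^d$ the same holds under a moment condition on just one of the two laws, and the law is also determined by its Wasserstein spatial rank. For random measures with uniformly bounded supports and densities, the scalar Wasserstein spatial depth already determines the law. The main tool is a Cramér–Wold theorem for optimal transport costs.

## 1. Introduction

Let $\mathcal P_2$ be the space of probability measures $P$ on $\mathbb R^d$ with $m(P):=\int|x|^2dP<\infty$, with the quadratic Wasserstein distance $W$. A *law* is a Borel probability measure $\mathbf P$ on $\mathcal P_2$. For absolutely continuous (a.c.) $Q$, let $T_{Q,P}$ be the optimal map from $Q$ to $P$. Bachoc, González-Sanz, Loubes and Yao [2] introduced the spatial distribution function, or rank, and the Wasserstein spatial depth:
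$$
S_{\mathbf P}(Q)=\int\frac{I-T_{Q,P}}{W(Q,P)}\,d\mathbf P(P)\in L^2(Q),\qquad \mathrm{WSD}(Q;\mathbf P)=1-\|S_{\mathbf P}(Q)\|_{L^2(Q)},
$$
with $0/0=0$. We also consider the distance potential
$$\Phi_{\mathbf P}(Q)=\int\big(W(Q,P)-W(\delta_0,P)\big)\,d\mathbf P(P),$$
and the *distance profiles* of [7], which are the $\mathbf P$-masses of balls. For nonparametric inference, the basic question about each of these objects is whether it determines $\mathbf P$.

### Previous results

For vector-valued data, Koltchinskii [9] proved that the spatial rank determines the distribution. González-Sanz and Konen [8] recently proved that the spatial depth does too.

Measures on separable Banach spaces are determined by balls (Preiss and Tišer [12]). This can fail on a compact metric space (Davies [6]). Metric statistics has used two kinds of sufficient condition.

- Some power of the metric has strong negative type (Lyons [10]; Dubey, Chen and Müller [7, Proposition 1]). This covers $d=1$, where $\mathcal P_2$ embeds isometrically in a Hilbert space.
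- The space or the laws satisfy a condition of finite-dimensional type, such as doubling (Wang et al. [14]; Chen and Dubey [5, Theorem 1]).

Neither settles the multivariate Wasserstein case. The space is infinite-dimensional, and for $d\ge2$ it is not Hilbertian [11, §8.3]. For $d\ge3$ it does not even embed coarsely in a Hilbert space [1], so no power of $W$ has negative type. Identifiability appears as an unresolved hypothesis in [2, §§8 and 9.7]. To my knowledge, no general result was known for $d\geq2$.

### New results

Say that $\mathbf P$ satisfies **(M)** if
$$
\int_{\{m(P)\le R\}}\int|x|^p\,dP(x)\,d\mathbf P(P)<\infty\qquad\text{for all }p,R>0 .
$$
This holds whenever the mean measure has all moments. It also holds for every law carried by Gaussian or log-concave measures.

**Theorem 1.** *Let $d\ge1$, let $\mathbf P_1$ satisfy (M), and let $\mathbf P_2$ be any law. Let $U\subset\mathbb R^d$ be nonempty and open. Each of the following implies $\mathbf P_1=\mathbf P_2$.*

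1. *The two laws agree on every closed ball whose centre is a finitely supported measure on $U$.*
2. *$\Phi_{\mathbf P_1}-\Phi_{\mathbf P_2}$ is constant.*
3. *$S_{\mathbf P_1}(Q)=S_{\mathbf P_2}(Q)$ for every a.c. $Q\in\mathcal P_2$.*

The random measures may be discrete or singular. Over a compact set, no assumption on the laws remains.

**Corollary 2.** *Let $K\subset\mathbb R^d$ be compact with nonempty interior. Borel probability measures on $(\mathcal P(K),W)$ are determined by their values on the balls of that space. Moreover, for each fixed $\lambda>0$, the functions $e^{-\lambda W^2(Q,\cdot)}$, $Q\in\mathcal P(K)$, span a dense subspace of $C(\mathcal P(K))$.*

The depth retains only the norm of the rank. Fix $R,\Lambda>0$, and let $\mathcal R$ be the set of probability measures on $\{|x|\le R\}$ with a density bounded by $\Lambda$. This setting includes the laws in [2, Assumption 6.5].

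**Theorem 3.** *If $\mathbf P_1,\mathbf P_2$ are carried by $\mathcal R$ and $\mathrm{WSD}(Q;\mathbf P_1)=\mathrm{WSD}(Q;\mathbf P_2)$ for every a.c. $Q\in\mathcal P_2$, then $\mathbf P_1=\mathbf P_2$.*

Theorem 3 needs some hypothesis beyond (M). If $A\neq B$ are singular measures, then $p\delta_A+(1-p)\delta_B$ and $(1-p)\delta_A+p\delta_B$ have the same depth. Indeed, $\|pv+(1-p)w\|=\|(1-p)v+pw\|$ for unit vectors $v,w$. I do not claim that $\mathcal R$ is the largest possible class, and I do not know whether (M) can be removed from Theorem 1.

### Method

Balls give the distribution of the transport cost to one reference measure at a time. To recover joint distributions one would like to polarize, but the cost is not linear in the reference measure.

Lemma 4 overcomes this. It shows that a polynomial identity in the transport costs survives when a cap of prescribed mass is cut from the random measure. Repeated cuts divide the measure into small pieces and give the joint law of their centres of mass. We use nearly one-dimensional reference measures, in the spirit of the limit from Brenier to Knothe maps in [4].

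## 2. Preliminaries

A *probe* is a finite positive measure with bounded support. Write $|\mu|$ for the mass of a positive measure and $b(\mu)=\int x\,d\mu$. Let $D_s$ and $\tau_y$ denote push-forward by $x\mapsto sx$ and $x\mapsto x+y$. For measures of equal mass with finite second moments, put
$$[Q,\mu]=\max\Big\{\int\langle y,x\rangle\,d\xi:\ \xi\text{ is a coupling of }Q\text{ and }\mu\Big\}.$$
We use the following standard facts [13].

**(F1)** $W^2(Q,P)=m(Q)+m(P)-2[Q,P]$. Also $[D_sQ,\mu]=s[Q,\mu]$ for $s\ge0$, and $[\tau_yQ,\mu]=[Q,\mu]+\langle y,b(\mu)\rangle$.

**(F2)** $[Q_1+Q_2,\mu]=\max\{[Q_1,\sigma]+[Q_2,\mu-\sigma]:0\le\sigma\le\mu,\ |\sigma|=|Q_1|\}$. Restrictions of optimal plans are optimal. Any two points $(y,x),(y',x')$ in the support of an optimal plan satisfy $\langle y-y',x-x'\rangle\ge0$. The optimal plan is unique if one marginal is a.c.

**(F3)** If the marginals converge weakly together with their second moments, then the brackets converge and weak limits of optimal plans are optimal. If in addition the source $Q$ is fixed and a.c., the optimal maps converge in $L^2(Q)$; see also [2, Lemma 5.10].

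Fix $\theta\ne0$. The right-continuous quantile function of $\mu$ in direction $\theta$ is
$$q(t)=\inf\{s:\mu(\langle\theta,x\rangle\le s)>t\},\qquad 0<t<|\mu|.$$
The *lower part* $\mu^t$ is the restriction of $\mu$ to $\{\langle\theta,x\rangle<q(t)\}$, plus the multiple of its restriction to $\{\langle\theta,x\rangle=q(t)\}$ that brings the mass to $t$. Set $\mu^0=0$ and $\mu^{|\mu|}=\mu$. These constructions are measurable in $\mu$.

Step functions always have finitely many steps. For a nondecreasing step function $u$ on an interval $J$, let $A_J$ be the image of Lebesgue measure on $J$ under $\alpha\mapsto u(\alpha)\theta$. Monotone rearrangement gives

**(F4)** $[A_{(0,|\mu|)},\mu]=\int_0^{|\mu|}uq$.

Call $\theta$ *generic* for $\mu$ if $(\mu\otimes\mu)\{x\ne x',\ \langle\theta,x-x'\rangle=0\}=0$. In that case the restriction of $\mu$ to each hyperplane orthogonal to $\theta$ is a multiple of a Dirac mass. Hence $\mu^t$ is the only submeasure of $\mu$ with the same $\theta$-projection as $\mu^t$.

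Genericity passes to submeasures. By Fubini's theorem, given a finite measure on $\mathcal P_2$, Lebesgue-almost every $\theta$ is generic for almost every $P$.

## 3. The cutting lemma

**Lemma 4.** *Let $\rho$ be a finite signed measure on a measurable space. Let $z\mapsto\mu_z$ be a measurable family of positive measures of mass $M$, with*
$$\sup_z m(\mu_z)<\infty,\qquad \iint|x|^p\,d\mu_z\,d|\rho|<\infty\quad\text{for all }p>0 .$$
*Let $\theta$ be generic for almost every $\mu_z$. Let $\Pi_z$ be polynomials of degree at most $k$ with bounded measurable coefficients. Suppose that*
$$\int\Pi_z([Q,\mu_z])\,d\rho=0\quad\text{for every probe $Q$ of mass }M.$$
*Then $\int\Pi_z([Q,\mu_z^a])\,d\rho=0$ for every $a\in(0,M)$ and every probe $Q$ of mass $a$.*

**Proof.** Rescale so that $M=1$, and suppress $z$. For $0<a<1$, let $\mathcal O_a$ be the space of functions of $z$ spanned by the integrals $\int_a^1uq$, with $u$ a step function, and by the values $q(t)$, $a\le t<1$. These functions are bounded, by the second moment bound.

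We prove the following statement by induction on $j$.

> $(H_j)$ For all $a\in(0,1)$, all probes $Q$ of mass $a$, all $O\in\mathcal O_a$ and all $0\le i<j$,
> $$\int\Pi^{(i)}(O)\,[Q,\mu^a]^i\,d\rho=0 .$$

The lemma follows from $(H_{k+1})$ with $O=0$ and Taylor's formula.

*Step 1: reductions.* It suffices to verify each identity for $O=\int_a^1uq$ with $u$ a nondecreasing step function and $u\ge1$. Indeed, any step function is a difference $u_1-u_2$ of two such functions. The identity for $s_1u_1+s_2u_2$ is polynomial in $(s_1,s_2)$, so it extends from $s_1,s_2\ge1$ to $(1,-1)$. The values $q(t)$ are then obtained as bounded limits of $h^{-1}\int_t^{t+h}q$.

For such $u$ we have $O=[a\delta_0+A_{(a,1)},\mu]$ by (F4). This proves $(H_1)$.

Now assume $(H_j)$, with $j\ge1$. For $O,V\in\mathcal O_a$, replace $O$ by $O+sV$ in the identity of order $l$, and differentiate $i-l$ times at $s=0$. The binomial theorem then gives
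$$\int\Pi^{(i)}(O)\,\big([Q,\mu^a]+V\big)^i\,d\rho=0\qquad(i<j).\tag{1}$$

*Step 2: a moving cut.* Fix $a$, a probe $Q$ of mass $a$ supported in $\{|y|\le c_Q\}$, and a nondecreasing step function $u\ge1$ on $(a,1)$. Put $O=\int_a^1uq$. For $0<\varepsilon\le1$ and $a\le t\le1$, define
$$f_t=[D_\varepsilon Q+A_{(a,t)},\,\mu^t]+\int_t^1uq .$$
Then $f_a=O+\varepsilon[Q,\mu^a]$, and $\int\Pi(f_1)\,d\rho=0$ by hypothesis. The function $t\mapsto f_t$ is continuous by (F3). Comparison with $\varepsilon=0$ gives $|f_t-O|\le C\varepsilon$. Here and below, constants do not depend on $z$, $t$ or $\varepsilon$.

For $\sigma\le\mu$ of mass $a$, let $q_\sigma$ be the quantile function of $\mu-\sigma$, with its domain shifted to $(a,1)$. Then $q_\sigma\le q$, with equality on $(t,1)$ if $\sigma\le\mu^t$. By (F2) and (F4),
$$f_t=\max_{\sigma\le\mu^t,\ |\sigma|=a}J(\sigma),\qquad J(\sigma)=\varepsilon[Q,\sigma]+\int_a^1u\,q_\sigma .$$
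In particular, $f_t$ is nondecreasing in $t$.

Let $\sigma_\varepsilon$ be a maximizer for $t=1$. Any weak limit $\sigma$ of $\sigma_\varepsilon$ as $\varepsilon\to0$ satisfies $\int uq_\sigma\ge\int uq$. Thus $q_\sigma=q$ a.e., and $\sigma=\mu^a$ by genericity. Therefore, for almost every $z$,
$$0\le\frac{f_1-f_a}{\varepsilon}\le[Q,\sigma_\varepsilon]-[Q,\mu^a]\longrightarrow0 .\tag{2}$$

*Step 3: where $f_t$ increases.* We claim that if $t<1$ and $\Delta:=q(t)-q(a)>0$, then
$$f_1-f_t\le\int\big(c_Q\varepsilon|x|-\Delta/2\big)_+\,d\mu .\tag{3}$$

Write $\sigma_\varepsilon=\sigma'+\sigma''$, where $\sigma''$ is the restriction to $\{\langle\theta,x\rangle\ge q(t)\}$, and let $\beta=|\sigma''|$. The measure $(\mu^a-\sigma')_+$ has mass at least $\beta$. Choose a submeasure $\zeta$ of it with mass $\beta$. Then $\tilde\sigma=\sigma'+\zeta\le\mu^t$, so $f_t\ge J(\tilde\sigma)$.

Passing from $\mu-\sigma_\varepsilon$ to $\mu-\tilde\sigma$ moves mass $\beta$ from levels at most $q(a)$ to levels at least $q(t)$. The quantile function therefore increases pointwise, and its integral increases by at least $\beta\Delta$. Since $u\ge1$, the second term of $J$ gains at least $\beta\Delta$. Rerouting an optimal plan shows that the first term loses at most $c_Q\varepsilon\int|x|\,d(\sigma''+\zeta)$. The measure $\sigma''+\zeta\le\mu$ has mass $2\beta$, so (3) follows.

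For $a\le t<1$, put
$$O_t=\int_t^1uq+q(t)\int_a^tu,\qquad \lambda_t=O_t-O=\int_a^tu(\alpha)\big(q(t)-q(\alpha)\big)\,d\alpha .$$
The function $\lambda_t$ is nondecreasing and right-continuous, and $0\le\lambda_t\le\|u\|_\infty(q(t)-q(a))$.

Let $df$ be the Stieltjes measure of $t\mapsto f_t$, and let $c=1/(2\|u\|_\infty)$. By (3) and the continuity of $f_t$, for $w>0$,
$$\varepsilon^{-1}df\{t:\lambda_t>\varepsilon w\}\le\min\Big\{\frac{f_1-f_a}{\varepsilon},\ \int(c_Q|x|-cw)_+\,d\mu\Big\}.$$
For an integer $p\ge1$, multiply by $pw^{p-1}$ and integrate with respect to $dw\,d|\rho|$. The first entry of the minimum tends to zero by (2). The second gives an integrable majorant, whose integral is $C\iint|x|^{p+1}d\mu\,d|\rho|$. Hence
$$\int\!\!\int_a^1\lambda_t^p\,df_t\,d|\rho|=o(\varepsilon^{p+1}).\tag{4}$$
This also holds for $p=0$, by (2) and bounded convergence.

*Step 4: cancellation.* Let
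$$E_t(f)=\sum_{i\ge j}\frac{\Pi^{(i)}(O_t)}{i!}(f-O_t)^i$$
be the Taylor remainder of $\Pi$ at $O_t$. If $a\le s\le t<1$, then $O_t\in\mathcal O_s$. Moreover, $f_s-O_t$ is a bracket with $\mu^s$ plus an element of $\mathcal O_s$. By (1) at level $s$, the Taylor terms of order less than $j$ integrate to zero:
$$\int\Pi(f_s)\,d\rho=\int E_t(f_s)\,d\rho .$$
Apply this to both $f_s$ and $f_t$. For $f\in[f_s,f_t]$ we have $|f-O_t|\le\lambda_t+C\varepsilon$, and hence
$$|E_t'(f)|\le\psi(\lambda_t),\qquad \psi(\lambda):=C(\lambda+\varepsilon)^{j-1}(1+\lambda)^k .$$
It follows that
$$\Big|\int\big(\Pi(f_t)-\Pi(f_s)\big)\,d\rho\Big|\le\int\psi(\lambda_t)(f_t-f_s)\,d|\rho| .$$

Sum this over a partition of $[a,a']$, where $a'<1$, and let the mesh tend to zero. The sums converge because $\lambda_t$ is right-continuous and uniformly bounded on $[a,a']$. Then let $a'\uparrow1$. Using $\int\Pi(f_1)\,d\rho=0$ and (4), we obtain
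$$\Big|\int\Pi\big(O+\varepsilon[Q,\mu^a]\big)\,d\rho\Big|\le\int\!\!\int_a^1\psi(\lambda_t)\,df_t\,d|\rho|=o(\varepsilon^j).$$
The integral on the left is a polynomial in $\varepsilon$, so its coefficient of $\varepsilon^j$ vanishes. By Step 1, this proves $(H_{j+1})$. ∎

## 4. A Cramér–Wold theorem for transport costs

A *schedule* $\pi$ is a finite list of directions $\theta_i\ne0$ and masses $\eta_i>0$, $1\le i\le n$, with $\sum\eta_i=1$. Given $P\in\mathcal P_2$, put $\mu_0=P$. Let $\mu_i$ be the lower part of $\mu_{i-1}$ in direction $\theta_i$ with mass $|\mu_{i-1}|-\eta_i$. Define
$$P^{(i)}=\mu_{i-1}-\mu_i,\qquad x_i(P)=b(P^{(i)})/\eta_i,\qquad P^\pi=\sum_i\eta_i\delta_{x_i(P)} .$$
The 1-Wasserstein distance between $P$ and $P^\pi$ is at most
$$e_\pi(P):=\sum_i\int|x-x_i(P)|\,dP^{(i)} .$$

**Lemma 5.** *Let $\mathcal G\subset\mathbb R^d\setminus\{0\}$ have full Lebesgue measure, and let $R,\delta>0$. There is a schedule with directions in $\mathcal G$ such that $e_\pi(P)\le\delta$ whenever $m(P)\le R$.*

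**Proof.** Choose a basis $v_1,\dots,v_d$ with $\pm v_i\in\mathcal G$. Begin by removing a small mass $\eta$ in each of these $2d$ directions. These pieces contribute at most $4d\sqrt{\eta R}$ to $e_\pi$. By Chebyshev's inequality, the remainder lies in $\{|\langle v_i,x\rangle|\le|v_i|\sqrt{R/\eta}\text{ for all }i\}$. It is therefore supported in a ball $\{|x|\le r\}$ that does not depend on $P$.

Choose $\theta_0$ with $\theta_0+\mathbb Z^d\subset\mathcal G$, and put $\Theta=\theta_0+\{1,\dots,N\}^d$. Run through $\Theta$ in $L$ rounds, dividing the remainder into $LN^d$ pieces of equal mass. For $0\le l<L$, let $h_l$ be the support function of the support of the measure left after $l$ rounds. Put $h_L(\theta)=-r|\theta|$.

The piece removed in direction $\theta$ during round $l+1$ lies in $\{\langle\theta,x\rangle\ge h_{l+1}(\theta)\}$. For each coordinate vector $e_i$, its points therefore satisfy
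$$\pm\langle e_i,x\rangle\le h_l(\theta\pm e_i)-h_{l+1}(\theta).$$
So its diameter is at most
$$\sum_{i=1}^d\big(h_l(\theta+e_i)+h_l(\theta-e_i)-2h_l(\theta)\big)+2d\big(h_l(\theta)-h_{l+1}(\theta)\big).$$
The second differences telescope along the lines of $\Theta$, and each $h_l$ is $r$-Lipschitz. The last term telescopes in $l$. The average diameter is thus at most
$$2dr/N+4dr\max_{\Theta}|\theta|/L .$$
Choose $\eta$ small, then $N$ large, then $L$ large. ∎

**Theorem 6.** *Let $\rho$ be a finite signed Borel measure on $\{P\in\mathcal P_2:m(P)\le R\}$ with $\iint|x|^p\,dP\,d|\rho|<\infty$ for all $p>0$. Suppose that $\int[Q,P]^k\,d\rho(P)=0$ for every integer $k\ge0$ and every finitely supported probability measure $Q$. Then $\rho=0$.*

**Proof.** By continuity, the hypothesis holds for all probes of mass one. Fix a schedule whose directions are generic for $|\rho|$-almost every $P$. We claim that, for $0\le l<n$,
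$$\int\Big(\sum_{i\le l}\langle y_i,b(P^{(i)})\rangle+[Q,\mu_l]\Big)^k\,d\rho=0\tag{5}$$
for all $k$, all $y_i\in\mathbb R^d$ and all probes $Q$ of mass $|\mu_l|$.

The case $l=0$ is the hypothesis. Suppose (5) holds for some $l<n-1$. Translating $Q$ shows that it still holds with $\langle y_{l+1},b(\mu_l)\rangle$ added inside the parentheses. Lemma 4 then lets us replace $[Q,\mu_l]$ by $[Q',\mu_{l+1}]$, for any probe $Q'$ of mass $|\mu_{l+1}|$. Take $Q'=\tau_{-y_{l+1}}Q''$. By (F1),
$$\langle y_{l+1},b(\mu_l)\rangle+[Q',\mu_{l+1}]=\langle y_{l+1},b(P^{(l+1)})\rangle+[Q'',\mu_{l+1}].$$
This proves (5) for $l+1$.

Now take $l=n-1$ and $Q=\eta_n\delta_{y_n}$. All mixed moments of the bounded vector $(x_1(P),\dots,x_n(P))$ vanish under $\rho$. The image of $\rho$ under this vector is therefore zero. In particular, $\int F(P^\pi)\,d\rho=0$ for $F(P)=\exp(\mathrm i\int g\,dP)$, where $g$ is any bounded Lipschitz function.

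Lemma 5 now gives $\int F\,d\rho=0$. The maps $P\mapsto\int g\,dP$ form a vector space that generates the Borel $\sigma$-field. Uniqueness of Fourier transforms yields $\rho=0$. ∎

## 5. Balls, potentials and ranks

A small mass placed far away acts as an extra orthogonal coordinate.

**Lemma 7.** *Let $Q$ be an a.c. probe of mass one, $e$ a unit vector and $r>0$. For small $\eta>0$, put*
$$Q_\eta=(1-\eta)Q+\eta\,\tau_{re/\sqrt\eta}\,Q .$$
*Let $v_\eta$ equal $e/\sqrt\eta$ on the support of the second summand, and zero elsewhere. Write $V_P=I-T_{Q,P}$ and $V_{\eta,P}=I-T_{Q_\eta,P}$. Then, for $P,P'\in\mathcal P_2$, as $\eta\to0$,*
$$\langle V_{\eta,P},V_{\eta,P'}\rangle_{L^2(Q_\eta)}\to\langle V_P,V_{P'}\rangle_{L^2(Q)}+r^2,\qquad \langle V_{\eta,P},v_\eta\rangle_{L^2(Q_\eta)}\to r .$$

**Proof.** The distant summand is sent to a submeasure of $P$ of mass $\eta$, whose second moment tends to zero. On that summand, $V_{\eta,P}-rv_\eta$ therefore tends to zero in $L^2$. On the support of $Q$, the map $T_{Q_\eta,P}$ is the optimal map from $Q$ to a probability measure bounded by $P/(1-\eta)$. It converges to $T_{Q,P}$ by (F3). ∎

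**Proof of Theorem 1.** Put $\nu=\mathbf P_1-\mathbf P_2$. We first show that each of the three assumptions gives
$$\int e^{-\lambda W^2(Q,P)}\,d\nu(P)=0\qquad(\lambda>0)\tag{6}$$
for every finitely supported $Q$ on $U$. Under assumption 1 this is immediate.

Under assumption 3, pair the ranks at $Q_\eta$ with the unit vector $v_\eta$. Lemma 7 and bounded convergence give
$$\int\big(W^2(Q,P)+r^2\big)^{-1/2}\,d\nu=0\qquad(r>0).\tag{7}$$
Under assumption 2, Lemma 7 shows that $\int\big(\sqrt{W^2(Q,P)+r^2}-W(\delta_0,P)\big)\,d\nu$ does not depend on $r$. Here the integrands are dominated by $\sup_\eta W(\delta_0,Q_\eta)$. Differentiating in $r$ gives (7) again.

Insert $s^{-1/2}=\pi^{-1/2}\int_0^\infty e^{-\lambda s}\lambda^{-1/2}d\lambda$ in (7). Uniqueness of Laplace transforms gives (6) for a.c. probes of mass one, and continuity extends it to all $Q\in\mathcal P_2$.

After a translation, which preserves (M), we may assume $0\in U$. Let $Q$ be any finitely supported probability measure. Since $|[Q,P]|\le\sqrt{m(Q)m(P)}$, the function
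$$(\lambda,w)\longmapsto\int e^{-\lambda m(P)+w[Q,P]}\,d\nu$$
is holomorphic on $\{\operatorname{Re}\lambda>0\}\times\mathbb C$. Applying (6) to $D_sQ$ for small $s>0$ shows that it vanishes on a nonempty open subset of $\mathbb R^2$. It therefore vanishes identically. By Fourier uniqueness, the image of $\nu$ under $P\mapsto(m(P),[Q,P])$ is zero. Thus $\nu_R=\nu|_{\{m\le R\}}$ satisfies
$$\int[Q,P]^k\,d\nu_R=0\qquad(k\ge0).\tag{8}$$

It remains to check that $\mathbf P_2$ satisfies (M). Fix a direction $\theta$. By (F4) and (8), $\int(\int_0^1uq)^k\,d\nu_R=0$ for all nondecreasing step functions $u$. This identity is polynomial in $u$, so it holds for all step functions.

The images of $\mathbf P_1|_{\{m\le R\}}$ and $\mathbf P_2|_{\{m\le R\}}$ under $P\mapsto q\in L^2(0,1)$ have bounded support. They consequently have the same characteristic functional, and so are equal. Since $\int_0^1|q|^p=\int|\langle\theta,x\rangle|^p\,dP$, taking the coordinate directions proves (M) for $\mathbf P_2$.

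Theorem 6 now gives $\nu_R=0$ for every $R$. ∎

**Proof of Corollary 2.** The first assertion is Theorem 1 with $U$ the interior of $K$. For the second, assume that $0$ is interior to $K$, and let the signed measure $\nu$ annihilate the given functions. For finitely supported $Q$ and small $s>0$,
$$\int e^{2\lambda s[Q,P]}e^{-\lambda m(P)}\,d\nu=0 .$$
Expand in $s$ and apply Theorem 6 to $e^{-\lambda m}\nu$. This gives $\nu=0$, and the Hahn–Banach theorem gives density. ∎

**A consistent two-sample test.** Let $(Q_j)_{j\ge1}$ be dense among the finitely supported probability measures on $U$. Put
$$\mathrm{KS}(\mathbf P_1,\mathbf P_2)=\sum_j2^{-j}\sup_r\big|\mathbf P_1(B(Q_j,r))-\mathbf P_2(B(Q_j,r))\big| .$$
By the Dvoretzky–Kiefer–Wolfowitz–Massart inequality, the empirical law of $n$ independent observations has expected KS distance at most $\sqrt{\pi/(2n)}$ from the true law.

Reject equality when the two empirical laws are more than $\alpha^{-1}\sqrt{2\pi/n}$ apart. By Markov's inequality this test has level at most $\alpha$. By Theorem 1, its power tends to one against every pair of distinct laws of which one satisfies (M).

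## 6. The depth: proof of Theorem 3

Put $\nu=\mathbf P_1-\mathbf P_2$ and $\mathbf N=\mathbf P_1^{\otimes2}-\mathbf P_2^{\otimes2}$. In integrals over pairs $(P,P')$, a prime denotes evaluation at $P'$.

### Step 1: the atoms agree

Let $A\in\mathcal R$ and $p=\mathbf P_i(\{A\})$. Let $e$ be a constant unit vector field. Since $T_{\tau_{se}A,P}(y+se)=T_{A,P}(y)$, dominated convergence gives
$$\|S_{\mathbf P_i}(\tau_{\pm se}A)\|\to\|S_{\mathbf P_i}(A)\pm pe\|\qquad(s\downarrow0).$$
The identity $\|S+pe\|^2+\|S-pe\|^2-2\|S\|^2=2p^2$ shows that the depth determines $p$. Hence $\nu$ has no atoms.

Since $\mathcal R$ is compact, the $|\nu|$-mass of balls tends to zero uniformly as their radius tends to zero. Consequently
$$\omega(r):=\sup_{Q\in\mathcal P_2}\int\frac{r\,d|\nu|(P)}{\sqrt{W^2(Q,P)+r^2}}\longrightarrow0\qquad(r\downarrow0).\tag{9}$$

### Step 2: polynomial identities

Let $f$ and $\Gamma$ be bounded measurable functions on $\mathcal R$ and $\mathcal R^2$, respectively. Call $(f,\Gamma)$ *null* if, for all large $z$,
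$$\int\frac{z-f-f'+\Gamma}{\sqrt{z-2f+m}\,\sqrt{z-2f'+m'}}\,d\mathbf N=0 .\tag{10}$$
For $z>\sup(2|f|+m)$, the left side is a convergent series in $1/z$. Its coefficients are integrals of polynomials in $f,f',\Gamma,m,m'$. This has two consequences.

- **(a)** Bounded pointwise limits of null pairs are null.
- **(b)** If $(f+s_1f_1+s_2f_2,\Gamma)$ is null for a nonempty open set of $(s_1,s_2)$, then it is null for all $(s_1,s_2)$.

For an a.c. probe $Q$, write
$$\Gamma_Q(\sigma,\sigma')=\int\langle T_{Q,\sigma},T_{Q,\sigma'}\rangle\,dQ .$$
This is unchanged by translations and positive dilations of $Q$.

If $|Q|=1$, the pair $([Q,P],\Gamma_Q(P,P'))$ is null. To see this, write $\|S_{\mathbf P_i}(Q_\eta)\|^2$ as a double integral and apply Lemma 7. Equality of the depths gives (10) with $z=m(Q)+r^2$.

### Step 3: cutting

Let $\gamma$ be the uniform probability measure on the unit ball. Put $G(\sigma,\sigma')=\Gamma_{|\sigma|\gamma}(\sigma,\sigma')$. Fix a schedule. We claim that, for $0\le l<n$, the pair
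$$f=\sum_{i\le l}\langle y_i,b(P^{(i)})\rangle+[Q,\mu_l],\qquad \Gamma=\sum_{i\le l}G(P^{(i)},P'^{(i)})+\Gamma_Q(\mu_l,\mu_l')\tag{11}$$
is null for all $y_i$ and all a.c. probes $Q$ of mass $|\mu_l|$.

The case $l=0$ is Step 2. Assume the claim for some $l<n-1$. Write $\mu=\mu_l$, $M=|\mu|$, $\theta=\theta_{l+1}$ and $a=M-\eta_{l+1}$. By translating the probe, we may add $\langle y_{l+1},b(\mu)\rangle$ to $f$. This term and the two sums in (11) stay fixed below, and we omit them from the notation.

Let $Q$ be an a.c. probe of mass $a$, supported in $\{|y|\le c_Q\}$. For small $\beta>0$ and large $g<g_2<g_3$, consider
$$\tilde Q=Q+\beta\delta_{g\theta}+\beta\delta_{g_2\theta}+(M-a-2\beta)\delta_{g_3\theta}.$$
Since $\mu$ is a.c., the optimal plan is unique. It splits $\mu$ into four corresponding parts $\sigma_0,\dots,\sigma_3$.

Spread each of the three atoms uniformly over a small ball, apply the induction hypothesis, and let the radii tend to zero. By (F2), (F3) and (a), the pair
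$$\Big([\tilde Q,\mu],\ \ \Gamma_Q(\sigma_0,\sigma_0')+\sum_{i=1}^3G(\sigma_i,\sigma_i')\Big)\tag{12}$$
is null.

For $x\in\operatorname{supp}\sigma_0$ and $\hat x\in\operatorname{supp}\sigma_1$, monotonicity gives $\langle\theta,x-\hat x\rangle\le2Rc_Q/g$. The bounds on support and density imply that $\langle\theta,\cdot\rangle$ has oscillation at least $c\beta$ on $\operatorname{supp}\sigma_1$, where $c=c(d,R,\Lambda,\theta)>0$. Set $g=C/\beta$, with $C>2Rc_Q/c$. Then
$$\max_{\operatorname{supp}\sigma_0}\langle\theta,\cdot\rangle\le\max_{\operatorname{supp}\sigma_1}\langle\theta,\cdot\rangle .$$
Monotonicity also orders $\sigma_1,\sigma_2,\sigma_3$ along $\theta$. Therefore
$$\sigma_0+\sigma_1=\mu^{a+\beta},\qquad\sigma_2=\mu^{a+2\beta}-\mu^{a+\beta},\qquad\sigma_3=\mu-\mu^{a+2\beta}.$$
By uniqueness of the plan from $Q+\beta\delta_{g\theta}$ to $\mu^{a+\beta}$, none of the $\sigma_i$ depends on $g_2,g_3$. Moreover,
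$$[\tilde Q,\mu]=[Q+\beta\delta_{g\theta},\mu^{a+\beta}]+g_2\int_{a+\beta}^{a+2\beta}q+g_3\int_{a+2\beta}^Mq .\tag{13}$$
By (b), the pair (12) stays null if its first entry is replaced by the right side of (13) with $g_2=-g$ and $g_3=0$.

Let $\beta\to0$. Then $\sigma_0\to\mu^a$ and $\sigma_3\to\mu-\mu^a$. By (F2),
$$[Q,\mu^a]\le[Q+\beta\delta_{g\theta},\mu^{a+\beta}]-g\int_a^{a+\beta}q\le[Q,\sigma_0].$$
Since $g\beta=C$ and $q$ is bounded and right-continuous,
$$g\Big(\int_a^{a+\beta}q-\int_{a+\beta}^{a+2\beta}q\Big)\to0$$
boundedly. By (a), the pair
$$\big([Q,\mu_{l+1}],\ \Gamma_Q(\mu_{l+1},\mu'_{l+1})+G(P^{(l+1)},P'^{(l+1)})\big)$$
is null. Restore the omitted terms and replace $Q$ by $\tau_{-y_{l+1}}Q$. This proves (11) for $l+1$.

We now express the result in the Hilbert space $\mathcal H=\bigoplus_{i=1}^nL^2(\eta_i\gamma;\mathbb R^d)$. Put $T_P=(T_{\eta_i\gamma,P^{(i)}})_i$. Let $E$ be the finite-dimensional subspace of vectors $X=(y_1,\dots,y_n)$ whose components are constant.

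In (11), take $l=n-1$ and let $Q$ be uniform on a ball shrinking to $y_n$. We obtain that
$$\big(\langle X,T_P\rangle,\ \langle T_P,T_{P'}\rangle\big)\ \text{ is null for every }X\in E.\tag{14}$$
The projection of $T_P$ onto $E$ is $\bar T_P=(x_i(P))_i$. With $\delta=\sup_{\mathcal R}e_\pi$, we have
$$\|T_P\|^2=m(P),\qquad\|T_P-\bar T_P\|^2\le2R\delta,\qquad\|X-T_P\|\ge W\Big(\sum_i\eta_i\delta_{y_i},P\Big).\tag{15}$$

### Step 4: the means nearly agree

This step is a quantitative form of the principle that a convex function bounded below is determined, up to a constant, by the norm of its gradient [3].

For $0<r\le1$ and $X\in E$, put
$$w_P(X)=\sqrt{\|X-T_P\|^2+r^2},\qquad\varphi_i(X)=\int w_P(X)\,d\mathbf P_i .$$
The functions $\varphi_i$ are nonnegative, smooth and convex on $E$. They satisfy $|\varphi_i(X)-\|X\||\le C_0:=R+1$.

For the pair (14), identity (10) extends by analyticity to all $z>\|X\|^2$. At $z=\|X\|^2+r^2$, it says that
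$$\Big\|\int\frac{X-T_P}{w_P(X)}\,d\mathbf P_i\Big\|^2+\Big(\int\frac r{w_P(X)}\,d\mathbf P_i\Big)^2$$
does not depend on $i$. The projection onto $E$ of the first integral is $\nabla\varphi_i(X)$. Hence (15) gives
$$\big|\,\|\nabla\varphi_1\|^2-\|\nabla\varphi_2\|^2\big|\le2R\delta/r^2+2\omega(r).\tag{16}$$
Fix $\kappa\in(0,1/4)$. By (9) and Lemma 5, we can choose $r$, and then the schedule, so that $\delta\le\kappa$ and the right side of (16) is at most $\kappa^3$.

The function $(1+\kappa)\varphi_2-\varphi_1$ is coercive, so it has a minimizer $X_*$. At that point $\nabla\varphi_1=(1+\kappa)\nabla\varphi_2$, and (16) gives $\|\nabla\varphi_1(X_*)\|\le\kappa$. By convexity, $\varphi_1(X_*)\le\varphi_1(0)+\kappa\|X_*\|$, and so $\|X_*\|\le3C_0$.

Put $c_i=\min\varphi_i$. Every minimizer of $\varphi_1$ has norm at most $2C_0$, so convexity also gives $\varphi_1(X_*)\le c_1+5C_0\kappa$. Thus, for all $X\in E$,
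$$(1+\kappa)\varphi_2(X)-\varphi_1(X)\ge c_2-c_1-5C_0\kappa .$$
Together with the symmetric inequality, this yields
$$|\varphi_1(X)-\varphi_2(X)-(c_1-c_2)|\le\kappa(\|X\|+6C_0).\tag{17}$$

For a unit vector $e\in E$ and $t\ge1$, we have $w_P(\pm te)=t\mp\langle e,T_P\rangle+O(1/t)$, with a constant depending only on $R$. Apply (17) at $\pm te$, with $t=\kappa^{-1/2}$, and subtract. This gives $\|\int\bar T_P\,d\nu\|\le C\sqrt\kappa$. By the Cauchy–Schwarz inequality,
$$\sum_i\eta_i\Big|\int x_i(P)\,d\nu\Big|\le C\sqrt\kappa ,\tag{18}$$
where $C$ depends only on $R$.

### Step 5: the means control all moments

Let $f(P)=\langle X,T_P\rangle$, with $X\in E$. Apply (14) to $tX$. Put $z=t\zeta$ in (10), with $\zeta>2\|f\|_\infty$, and let $t\to\infty$. The limit identity says that
$$\Big(\int\sqrt{\zeta-2f}\,d\mathbf P_1\Big)^2-\Big(\int\sqrt{\zeta-2f}\,d\mathbf P_2\Big)^2$$
has derivative zero in $\zeta$. Its limit as $\zeta\to\infty$ is $-2\int f\,d\nu$. With $B_i(s)=\int\sqrt{1-2sf}\,d\mathbf P_i$, we therefore have
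$$B_1(s)^2-B_2(s)^2=-2s\int f\,d\nu .$$

If $\|f\|_\infty\le1$, this identity holds on the complex disc $|s|\le1/4$, where $\operatorname{Re}(B_1+B_2)\ge1$. On that disc, $|B_1-B_2|\le|\int f\,d\nu|$. All Taylor coefficients of $\sqrt{1-2s}$ are nonzero. Cauchy's estimates and homogeneity give
$$\Big|\int f^k\,d\nu\Big|\le C_k\|f\|_\infty^{k-1}\Big|\int f\,d\nu\Big|\qquad(k\ge1).$$

Let $f_1,\dots,f_k$ be functions of this form, each bounded by $R$. The polarization formula
$$f_1\cdots f_k=\frac1{2^kk!}\sum_{\epsilon\in\{\pm1\}^k}\epsilon_1\cdots\epsilon_k\Big(\sum_l\epsilon_lf_l\Big)^k$$
then gives
$$\Big|\int f_1\cdots f_k\,d\nu\Big|\le C_{k,R}\sum_l\Big|\int f_l\,d\nu\Big| .\tag{19}$$

Each coordinate of each $x_i(P)$ is such a function. Let $h_1,\dots,h_p$ be nonconstant monomials on $\mathbb R^d$. Apply (19) to $\prod_jh_j(x_{i_j}(P))$, and average with weights $\eta_{i_1}\cdots\eta_{i_p}$. By (18),
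$$\Big|\int\prod_{j=1}^p\Big(\int h_j\,dP^\pi\Big)\,d\nu\Big|\le C\sqrt\kappa ,$$
where $C$ depends only on $R$ and the monomials.

Since $e_\pi\le\kappa$ on $\mathcal R$, replacing $P^\pi$ by $P$ changes the left side by $O(\kappa)$. Letting $\kappa\to0$ gives
$$\int\prod_{j=1}^p\Big(\int h_j\,dP\Big)\,d\nu=0 .$$
These products, together with the constants, span a dense subalgebra of $C(\mathcal R)$ by the Stone–Weierstrass theorem. Hence $\nu=0$. ∎
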